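\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\I}{\mathcal{I}}
\newcommand{\GD}{\textnormal{\textsc{GD}}\xspace}
\newcommand{\GDlong}{\textnormal{\textsc{Greedy Dual}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\atime}{\mathsf{atime}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\optcost}{\textnormal{\textsf{opt-cost}}}

\title{A Short Analysis of Greedy Dual for Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Min-cost Perfect Matching with Delays, an online algorithm pairs up $2m$
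requests that appear over time in a metric space. It pays for the distance
within each pair and for the time each request waits. Bienkowski, Kraska, Liu
and Schmidt proved that their deterministic algorithm \GDlong is
$(2m+1)$-competitive, both for this problem and for its bipartite variant.

We give a short proof of their theorem, with the slightly better ratio $2m$. A
single invariant, maintained by the triangle inequality, shows that all requests
get matched and that each pair costs at most twice the optimum, waiting
included. The proof needs no linear program and no spanning forest, and it
treats both variants at once. We also show that the leading constant $2$ is best
possible for this algorithm.
\end{abstract}

\section{Introduction}

Imagine a dispatcher who assigns taxis to passengers. The taxi that is available
now may be far away, and a closer one may turn up in a minute, but in the
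meantime both the passenger and the first driver are idle. Emek, Kutten and
Wattenhofer~\cite{EKW} formalized this kind of trade-off as \emph{Min-cost
Perfect Matching with Delays (MPMD)}, where any two requests may be paired. In
the \emph{bipartite} variant \emph{(MBPMD)}~\cite{Ashlagi}, there are two types
of requests, such as taxis and passengers, and a pair needs one of each.

This note concerns \GDlong (\GD), an algorithm for both variants due to
Bienkowski, Kraska, Liu and Schmidt~\cite{BKLS}. We leave the algorithm unchanged
and replace its analysis.

\subsection{Problem Definition}

The input $\I$ consists of $2m$ requests, where $m$ is unknown to the algorithm.
A request $u$ is revealed at time $\atime(u)$ at some point of a metric space,
and $\dist(u,v)$ denotes the distance between the points of requests $u$ and $v$.
Each request also has a sign. In MPMD, all signs $\sgn(u)$ are $0$. In MBPMD, $m$
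of them are $+1$ and $m$ are $-1$. Two distinct requests are \emph{compatible} if
their signs sum to zero.

A request is \emph{free} from its arrival until it is matched. At any time
$\tau$, an algorithm may irrevocably match two compatible free requests $u$ and
$v$, at the cost of
\[
  (\tau-\atime(u)) + \dist(u,v) + (\tau-\atime(v)).
\]
All requests must be matched in the end. The cost above is smallest when $\tau$
is the later of the two arrival times, and then it equals
\[
  \optcost(u,v) = \dist(u,v) + |\atime(u)-\atime(v)|.
\]
Thus the offline optimum $\OPT(\I)$ is the minimum total $\optcost$ of a
partition of the requests into compatible pairs. An online algorithm is
\emph{$\rho$-competitive} if its cost on every input $\I$ is at most
$\rho\cdot\OPT(\I)$.

\subsection{Previous Work}

On an $n$-point metric known in advance, randomized algorithms achieve the ratio
$O(\log n)$~\cite{Ashlagi,ACK}. For deterministic algorithms on general metrics,
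the first bound was $O(m^{2.46})$~\cite{BKS}. It was followed by the bound $2m+1$
for \GD~\cite{BKLS} and, independently, by a bound of $O(m^{0.59})$~\cite{AJ}.
Dufay and Wattenhofer~\cite{DW} obtained $O(\log^5 m)$ for MPMD. Recently,
Ahmadian et al.~\cite{Ahmadian} reached $O(\log m)$ for MPMD, and Kuo~\cite{Kuo}
reached $O(\log m)$ for both variants. These stronger bounds concern other
algorithms, have longer proofs, and do not bound the cost of \GD.

The analysis of \GD in~\cite{BKLS} follows the moat-growing method of Goemans and
Williamson~\cite{GW}. It sets up a linear program with a constraint for every set
of requests, shows that \GD maintains a feasible dual solution, deduces
termination from the boundedness of the dual, and identifies the waiting cost
with the dual objective. For the connection cost, it builds a forest of marked
edges, shows that this forest spans every set ever formed by the algorithm, and
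proves that a path in the forest crosses each such set at most twice. The
extensions of \GD to concave delays~\cite{DU} and to $k$-way matching~\cite{KN}
are also based on linear programming, as is the algorithm of~\cite{Ahmadian}. We
know of no earlier proof of the bound for \GD by a different route.

\subsection{Our Contribution}

We prove that \GD is $2m$-competitive for MPMD and MBPMD
(Theorem~\ref{thm:main}), which implies the main theorem of~\cite{BKLS}. The proof
consists of two short lemmas and relies on no outside results.

\GD can be viewed as growing a ball of radius $r_u$ around each request $u$. We
track the quantity
\[
  r_u+\dist(u,v)+r_v
\]
for requests $u$ and $v$ that the algorithm has placed in a common set. Including
the two radii has two benefits. First, when two sets merge, the radii at the
point of contact pay for the gap between the sets. An upper bound on this
quantity therefore survives a merge by the triangle inequality alone, which
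replaces the forest and the crossing argument. Second, the radius of a free
request is its waiting time. The quantity is therefore the \emph{entire} cost of
matching $u$ with $v$, so neither the waiting cost nor termination needs a lemma
of its own. We bound it by charging directly to the pairs of one optimal
solution, which replaces the linear program.

The short argument loses almost nothing: in Appendix~\ref{sec:tight}, we show
that the ratio of \GD is at least $2m-O(\sqrt m)$. The proof of the upper bound
does not depend on the appendix.

\subsection{Related Work}

Several of our ingredients have appeared before. Keeping one radius per vertex in
place of one dual variable per set is how Goemans and Williamson~\cite{GW}
implement moat growing, and the same quantity is called \emph{reach}
in~\cite{Ahmadian}. The reasoning in our Lemma~\ref{lem:charge} is the dual
feasibility argument of~\cite{BKLS}, restricted to the $m$ optimal pairs.
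Kuo~\cite{Kuo} also charges to the pairs of a fixed optimal matching, though for
a different algorithm and by means of alternating paths.

The closest relative of our Lemma~\ref{lem:width} comes from quantum error
correction. Delfosse and Nickerson~\cite{DN} analyze their Union-Find decoder,
which grows and merges odd clusters offline. They observe that some path of
errors leaves every odd cluster, and they charge the growth of cluster diameters
to the errors (see also~\cite{DH}). Our invariant is an online counterpart of
this argument, in which the radii also account for the delays.

\section{Algorithm \GDlong}

\subsection{Algorithm Description}

\GD keeps the requests seen so far, free and matched alike, partitioned into
\emph{active sets}. An active set is \emph{growing} if at least one of its
members is free. Each request $u$ has a \emph{radius} $r_u$, which is zero up to
its arrival. The rules are given in Algorithm~\ref{alg:gd}, and ties may be broken
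in any way. There are $2m$ arrivals and at most $2m-1$ merges, so the number of
events is finite.

\begin{algorithm}[ht]
\caption{\GDlong~\cite{BKLS}, stated in terms of radii}
\label{alg:gd}
\begin{algorithmic}[1]
\State \textbf{Arrival.} When a request $u$ arrives, create the active set $\{u\}$.
\State \textbf{Merge.} Whenever compatible requests $a$ and $b$ lie in different
  active sets $A$ and $B$ and satisfy $r_a+r_b=\optcost(a,b)$, replace $A$ and $B$
  by $A\cup B$. Then match compatible free requests of $A\cup B$ as long as there
  are any.
\State \textbf{Growth.} Between these events, increase at unit rate the radius of
  every member of every growing active set.
\end{algorithmic}
\end{algorithm}

This is exactly the algorithm of~\cite{BKLS}. In that paper, each growing active
set $S$ raises a variable $y_S$ from zero at unit rate, so that
$r_u=\sum_{S\ni u}y_S$. A merge is triggered there when the variables of the sets
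containing exactly one of $a$ and $b$ sum to $\optcost(a,b)$. If $a$ and $b$ are
in different active sets, then no set that has ever been active contains both,
so this sum equals $r_a+r_b$.

\subsection{\GDlong Properties}

The following facts can be read off the rules.

\begin{observation}
\label{obs:basic}
In any run of \GD:
\begin{enumerate}
\item\label{it:together} Active sets never split, and two requests matched with
  each other lie in the same active set.
\item\label{it:maximal} Between events, no active set contains two compatible
  free requests.
\item\label{it:wait} The radius of a free request equals the time it has waited,
  as its active set has been growing ever since it arrived.
\end{enumerate}
\end{observation}

\section{Cost Analysis}

Fix an input $\I$ and an optimal solution for it, and let $u^*$ be the partner of
request $u$ in this solution. We give each request $u$ a \emph{charge} $q_u$. It
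starts at zero and increases at unit rate exactly when $u$ is in a growing active
set that does not contain $u^*$ (possibly because $u^*$ is yet to arrive).
Clearly, $q_u\le r_u$. For a set $S$ of requests, let $q(S)=\sum_{u\in S}q_u$.

\subsection{Total Charge}

We first check that the optimal solution pays for all the charges.

\begin{lemma}
\label{lem:charge}
At all times, $q(S)\le\OPT(\I)$ for every set $S$ of requests.
\end{lemma}

\begin{proof}
It suffices to show that $q_u+q_{u^*}\le\optcost(u,u^*)$ for each optimal pair.
Say that $u$ arrives no later than $u^*$. Up to the arrival of $u^*$, we have
\[
  r_u+r_{u^*}\le\atime(u^*)-\atime(u)\le\optcost(u,u^*).
\]
Afterwards, the sum $r_u+r_{u^*}$ changes continuously, and by the merge rule it
cannot pass $\optcost(u,u^*)$ while $u$ and $u^*$ are in different active sets.
Hence, until they share an active set,
$q_u+q_{u^*}\le r_u+r_{u^*}\le\optcost(u,u^*)$. From then on, neither charge
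changes.
\end{proof}

\subsection{Connection and Waiting Cost}

Next, we show that the charge of an active set pays for any pair inside it.

\begin{lemma}
\label{lem:width}
At all times, for every active set $S$ and all $u,v\in S$ (possibly $u=v$),
\begin{equation}
\label{eq:width}
  r_u+\dist(u,v)+r_v\le 2\,q(S).
\end{equation}
\end{lemma}

\begin{proof}
We verify that each of the three rules preserves~\eqref{eq:width}.

\emph{Arrival.} For the new singleton, both sides are zero.

\emph{Merge.} Let $A$ and $B$ merge because of $a\in A$ and $b\in B$, so that
$\dist(a,b)\le\optcost(a,b)=r_a+r_b$. If $u$ and $v$ come from the same set, only
the right side of~\eqref{eq:width} changes, and it does not decrease. If $u\in A$
and $v\in B$, the triangle inequality gives
\begin{align*}
  r_u+\dist(u,v)+r_v
  &\le \bigl(r_u+\dist(u,a)+r_a\bigr)+\bigl(r_b+\dist(b,v)+r_v\bigr)\\
  &\le 2\,q(A)+2\,q(B)=2\,q(A\cup B).
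\end{align*}

\emph{Growth.} If $S$ is not growing, neither side changes. If it is, the left
side increases at rate~$2$. So it is enough to find $w\in S$ with $w^*\notin S$,
because then $q_w$ increases at rate~$1$. Suppose there is no such $w$. Then $S$
splits into compatible pairs, and by Property~\ref{it:together} so does the set of
its matched requests. The free requests of $S$ are thus even in number, and their
signs sum to zero. As $S$ has a free request, two of its free requests are
compatible, contradicting Property~\ref{it:maximal}.
\end{proof}

\subsection{Correctness and the Competitive Ratio}

The two lemmas now give both termination and the cost bound.

\begin{theorem}
\label{thm:main}
On every input $\I$ of MPMD or MBPMD, \GDlong matches all requests and pays at
most $2\cdot\OPT(\I)$ for each of its $m$ pairs. Hence it is $2m$-competitive,
and in particular $(2m+1)$-competitive.
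\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:charge} and~\ref{lem:width}, any requests $u$ and $v$ in a
common active set satisfy
\[
  r_u+\dist(u,v)+r_v\le 2\cdot\OPT(\I).
\]
Recall from Property~\ref{it:wait} that the radius of a free request is its
waiting time. Taking $u=v$ shows that no request waits longer than $\OPT(\I)$, so
all of them get matched. At the moment when \GD matches $u$ with $v$, the left
side is exactly what it pays for this pair.
\end{proof}

\appendix

\section{Tightness of the Analysis}
\label{sec:tight}

Bienkowski et al.~\cite{BKLS} gave a two-point instance on which the ratio of \GD
is $\Omega(m)$. Inserting a row of requests between their two points shows that
the factor $2$ in Theorem~\ref{thm:main} is needed too.

\begin{theorem}
For each $m\ge4$ and each of the two variants, some input $\I$ with $2m$ requests
on the real line satisfies $\GD(\I)\ge(2m-4\sqrt m-4)\cdot\OPT(\I)$.
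\end{theorem}

\begin{proof}
Choose an integer $k$ with $\sqrt m\le k<\sqrt m+2$ such that $\ell=m-k$ is odd,
and note that $\ell\ge1$. Let $L=4k-2$ and $\varepsilon=1/(2\ell)$. At time $0$,
one request arrives at each of the $2k$ points $0,2,\dots,L$. Then, for
$i=1,\dots,\ell$, round $i$ brings one request at $0$ and one at $L$, both at time
$1+(2i-1)\varepsilon$. In the bipartite variant, the initial signs alternate along
the line, and the signs at each endpoint alternate in time. The two requests of a
round are then compatible.

An offline solution can pair the interior requests consecutively along the line,
and the requests at each endpoint consecutively in time. Hence
$\OPT(\I)\le2(k-1)+2(1+\ell\varepsilon)=2k+1$.

At time $1$, \GD merges the initial requests, all of radius $1$, into one set and
matches them all. We claim that when round $i$ starts, the earlier requests form
one non-growing set and each earlier request $w$ satisfies
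$\atime(w)+r_w\le1+(2i-2)\varepsilon$, with equality for the latest request at
each endpoint. This is true for $i=1$.

If the claim is true for $i$, then
$\optcost(u,w)-r_w\ge\varepsilon$ for each new request $u$ and each earlier
request $w$, with equality when $w$ is the predecessor of $u$ at the same point.
This predecessor is compatible with $u$. Moreover, the two new requests are at
distance $L>2\varepsilon$. So no merge occurs until their radii reach
$\varepsilon$. At that instant both join the old set and are matched with each
other. No old radius has changed, and the claim follows for $i+1$.

Thus \GD pays at least $L$ in each round, and
\[
  \frac{\GD(\I)}{\OPT(\I)}\ge\frac{(m-k)(4k-2)}{2k+1}
  \ge 2m-2k-\frac{2m}{k}\ge 2m-4\sqrt m-4. \qedhere
\]
\end{proof}

\end{document}
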